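\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{topsep=2pt,itemsep=2pt}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\BZ}{\mathcal B\mathbb Z_d}
\newcommand{\Ch}{\mathrm{Chiodo}}
\newcommand{\Klog}{\omega_{\mathrm{log}}}
\newcommand{\dd}{\mathrm d}
\newcommand{\hop}{h^{\textnormal{one-part}}_{g;\mu}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
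\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\noindent{\large\textbf{A direct proof of the ELSV formulas for one-part double Hurwitz numbers}}

\medskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\em Abstract.} Motivated by a conjecture of Goulden, Jackson and Vakil, Do and Lewa\'nski expressed one-part double Hurwitz numbers as integrals of Hodge classes and of Chiodo classes. They deduced their formulas from the ELSV formula for orbifold Hurwitz numbers, which rests on either virtual localisation or topological recursion.

In this paper, we prove the formulas directly. The integral in question is the degree of a space of sections of a $d$th root line bundle. The $d$th power of a section is a meromorphic function, and the residue theorem shows that the power sums of its branch points depend regularly on the section. These power sums cut out, transversally, exactly the covers to be counted.

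\medskip

\noindent{\em 2020 Mathematics Subject Classification.} 14H10, 14N10, 14C17

\medskip
\hrule

\tableofcontents

\section{Introduction} \label{sec:introduction}

Hurwitz posed the problem of counting branched covers of the sphere in 1891~\cite{Hur}. More than a century later, Ekedahl, Lando, Shapiro and Vainshtein showed that the covers with one non-simple branch point are counted by an integral over the moduli space of stable curves~\cite{ELSV}. Identities of this kind are now called ELSV formulas. The ones considered here concern covers with two non-simple branch points, one of which has a single preimage.

Throughout, we fix integers $g \geq 0$ and $n \geq 1$ with $2g-2+n>0$, as well as a tuple $\mu = (\mu_1, \ldots, \mu_n)$ of positive integers. We write
\[
d = \mu_1 + \cdots + \mu_n \qquad \text{and} \qquad m = 2g-1+n \geq 2.
\]

\begin{definition} \label{def:hurwitz}
Fix $m$ distinct points of $\C^*$. Consider the connected genus $g$ covers $f \colon C \to \C\PP^1$ that have profile $(d)$ over $0$, profile $\mu$ over $\infty$, simple branching over the $m$ fixed points, and no other branching. The \emph{one-part double Hurwitz number} is
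\[
\hop = \frac{|\Aut(\mu)|}{m!} \sum_f \frac{1}{|\Aut(f)|},
\]
where the sum is over isomorphism classes and $\Aut(\mu)$ is the stabiliser of $\mu$ in the symmetric group. Thus, $m! \, \hop$ is the automorphism-weighted number of such covers with labelled poles.
\end{definition}

Goulden, Jackson and Vakil showed that $\hop$ is a polynomial in $\mu_1, \ldots, \mu_n$, and conjectured that it is given by an ELSV formula on a compactified universal Picard variety~\cite{GJV}. Do and Lewa\'nski answered this in part with formulas on three other kinds of moduli space~\cite{DL}, which we restate as Theorem~\ref{thm:main}. They obtained them by specialising the orbifold ELSV formula of Johnson, Pandharipande and Tseng~\cite{JPT} and its reformulation by Lewa\'nski, Popolitov, Shadrin and Zvonkine~\cite{LPSZ}.

Our main contribution is a short proof of Theorem~\ref{thm:main} that assumes no ELSV formula and no evaluation of Hurwitz numbers or Hodge integrals. The starting point is that a function $f$ with divisor $dq - \sum \mu_i p_i$ is the $d$th power of a section $\sigma$ of a line bundle $N$ satisfying $N^{\otimes d} \cong \cO(\sum \mu_i p_i)$. The integral in the theorem turns out to be the degree of the projectivised space of all such sections over stable curves. On this space, we impose the equations
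\[
P_1 = P_2 = \cdots = P_{m-1} = 0,
\]
where $P_k$ is the sum of the $k$th powers of the non-zero finite branch points of $\sigma^d$. The equations force the branch points to be the vertices of a regular $m$-gon, which in turn forces the curve to be smooth. So counting the solutions is the Hurwitz problem itself.

The plan of measuring a cone of functions by means of their branch points is due to Ekedahl, Lando, Shapiro and Vainshtein, whose paper is the closest antecedent of this one. What we add is the choice of cone and a residue formula for $P_k$ that remains valid on the boundary.

The paper is organised as follows.
\begin{itemize}
\item In Section~\ref{sec:background}, we fix notation and state the foundational facts that we use.
\item In Section~\ref{sec:elsv}, we state and prove Theorem~\ref{thm:main}. We also correct a constant in the last formula of~\cite{DL}; see Remark~\ref{rem:constant}.
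\item In Section~\ref{sec:comparison}, we compare the argument with earlier ones and record the ideas borrowed from them.
\item In Section~\ref{sec:verification}, we work through two small cases.
\end{itemize}

\section{Background} \label{sec:background}

We work over $\C$, and all Chow and cohomology groups have rational coefficients. Marked points are denoted $p_i$, universal curves are denoted $\pi$, and $\Klog = \omega_\pi(\sum p_i)$. Any morphism to $\oM_{g,n}$ that forgets extra structure on the curve is denoted $\epsilon$. The cotangent class $\psi_i$ is always pulled back from $\oM_{g,n}$.

\subsection{Chiodo classes on moduli spaces of spin curves}

Take integers $r \geq 1$, $s$ and $a = (a_1, \ldots, a_n)$ with $\sum a_i \equiv (2g-2+n)s \pmod r$. Let $\oM^{r,s}_{g;a}$ be the compactified moduli space of $r$th roots of $\Klog^{\otimes s}(-\sum a_i p_i)$, and let $\cL$ be the universal root~\cite{Chi1}. The Chiodo class is
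\[
\Ch^{[x]}_{g,n}(r,s;a) = \sum_{k \geq 0} x^k \, c_k(-R\pi_* \cL).
\]
It is determined by Chiodo's formula~\cite{Chi2}, which states that for $k \geq 1$,
\begin{equation} \label{eq:chiodo}
(k+1)! \, \mathrm{ch}_k(R\pi_*\cL) = B_{k+1}(\tfrac sr) \, \kappa_k - \sum_{i=1}^n B_{k+1}(\tfrac{a_i}{r}) \, \psi_i^k + \frac r2 \sum_{b=0}^{r-1} B_{k+1}(\tfrac br) \, (j_b)_* \frac{(\psi')^k - (-\psi'')^k}{\psi' + \psi''}.
\end{equation}
Here, $B_{k+1}$ is the Bernoulli polynomial, $j_b$ parametrises the nodes with index $b$ on a chosen branch, and $\psi', \psi''$ are the cotangent classes of the two branches.

We need only one consequence of this formula. Tensoring the root by $\Klog^{-1}$ changes $s = r$ to $s = 0$, and tensoring it by $\cO(p_i)$ changes $a_i = r$ to $a_i = 0$. Neither operation affects the indices at the nodes, and $B_{k+1}(1) = B_{k+1}(0)$ for $k \geq 1$. Hence, neither affects the Chiodo class. As in~\cite{DL}, we read each $a_i$ modulo $r$, and we may therefore take $0 \leq a_i < r$.

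\subsection{Hodge classes on moduli spaces of stable maps to classifying spaces}

Suppose that $0 \leq a_i < d$ and $\sum a_i \equiv 0 \pmod d$. The space $\oM_{g;a}(\BZ)$ parametrises admissible $\Z_d$-covers $D \to C$ of stable curves, with monodromy $a_i$ around $p_i$. It is a smooth proper Deligne--Mumford stack of dimension $3g-3+n$, in which the locus of smooth curves is dense~\cite{ACV,JPT}. Let $\rho$ be the character of $\Z_d$ with $\rho(1) = e^{2\pi \sqrt{-1}/d}$. The Hodge bundle $\overline\Lambda$ has as its fibre the $\rho$-summand of $H^0(D, \omega_D)$, and $\overline\lambda_k = c_k(\overline\Lambda)$.

On the universal stable curve, let $L$ be the sheaf of functions $u$ on $D$ that satisfy $u(\gamma \cdot x) = \rho(\gamma) u(x)$. It is a direct summand of the pushforward of $\cO_D$, and it is generated by $z^{a_i/d}$ in a local coordinate $z$ at $p_i$. The usual correspondence between cyclic covers and roots gives the following.
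\begin{enumerate}[label=(L\arabic*)]
\item The sheaf $L$ is flat over the base, torsion-free on each fibre, and invertible away from the nodes. Multiplication defines a map $L^{\otimes d} \to \cO(-\sum a_i p_i)$ that is an isomorphism away from the nodes.
\item Over $\cM_{g,n}$, this identifies $\oM_{g;a}(\BZ)$ with the stack of $d$th roots of $\cO(-\sum a_i p_i)$.
\end{enumerate}
Serre duality on $D$ gives $R^1\pi_* L = \overline\Lambda^\vee$. The bundle $\pi_* L$ consists of locally constant functions on $D$, so it has finite monodromy and trivial rational Chern classes. Therefore,
\begin{equation} \label{eq:hodge}
c(-R\pi_* L) = \sum_{k \geq 0} (-1)^k \, \overline\lambda_k.
\end{equation}

The next statement is known; see~\cite[Section~5]{LPSZ}.

\begin{lemma} \label{lem:dictionary}
On $\oM_{g,n}$, we have $\epsilon_* \Ch^{[d]}_{g,n}(d,d;a) = \epsilon_* \sum_k (-d)^k \, \overline\lambda_k$.
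\end{lemma}

\begin{proof}
As explained above, we may replace $s = d$ by $s = 0$. Taking the cyclic cover defined by a root gives a morphism $\oM^{d,0}_{g;a} \to \oM_{g;a}(\BZ)$ over $\oM_{g,n}$. Under it, $L$ pulls back to the direct image of $\cL$ on the stable curve, so $R\pi_* L$ pulls back to $R\pi_* \cL$. The morphism has degree one by (L2), and the claim follows from~\eqref{eq:hodge}.
\end{proof}

\subsection{Localised Chern classes and Hurwitz spaces} \label{subsec:tools}

We use two further classical facts.

First, let $u$ be a section of a rank $e$ vector bundle $E$ on a Deligne--Mumford stack $M$, with zero locus $M_0$. For each $\alpha \in A_k(M)$, there is a class $u^! \alpha \in A_{k-e}(M_0)$ whose pushforward to $M$ is $c_e(E) \cap \alpha$. Its formation commutes with restriction to open substacks. If $M$ is smooth and $M_0$ is smooth of codimension $e$, then $u^![M] = [M_0]$. See~\cite[Section~14.1]{Ful2} and~\cite{Vis}.

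Second, let $\mathcal H$ be the Hurwitz stack of smooth genus $g$ curves with distinct points $p_1, \ldots, p_n, q$ and a function $f$ that has divisor $dq - \sum \mu_i p_i$ and $m$ distinct branch points $t_1, \ldots, t_m \in \C^*$. The map from $\mathcal H$ to the space of configurations $\{t_1, \ldots, t_m\}$ is \'etale~\cite{Ful1,RW}. Indeed, in any deformation, $f$ keeps the local forms $z^d$, $z^{-\mu_i}$ and $t_j + z^2$, so the cover deforms uniquely with its branch points. In particular, $\mathcal H$ is smooth and the first $m$ power sums of $t_1, \ldots, t_m$ are \'etale coordinates on it.

\section{ELSV formulas for one-part double Hurwitz numbers} \label{sec:elsv}

\begin{theorem}[Do and Lewa\'nski~\cite{DL}] \label{thm:main}
Let $g \geq 0$ and $n \geq 1$ with $(g,n) \neq (0,1), (0,2)$. For all positive integers $\mu_1, \ldots, \mu_n$ with sum $d$, the following hold.
\begin{itemize}
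\item On the moduli space of stable maps to $\BZ$,
\begin{equation} \label{eq:main1}
\hop = d^{2-g} \int_{\oM_{g;-\mu}(\BZ)} \frac{\sum_{k \geq 0} (-d)^k \, \overline\lambda_k}{\prod_{i=1}^n (1 - \mu_i \psi_i)}.
\end{equation}
\item On the moduli space of spin curves,
\begin{equation} \label{eq:main2}
\hop = d^{2-g} \int_{\oM^{d,d}_{g;-\mu}} \frac{\Ch^{[d]}_{g,n}(d,d;-\mu)}{\prod_{i=1}^n (1 - \mu_i \psi_i)}.
\end{equation}
\item On moduli spaces of stable curves, with $\mathfrak c_{g,n} = \frac{(2g-3+n)!}{(3g-3+n)!} \, \psi_{n+1} \cdots \psi_{n+g}$,
\begin{align}
\hop &= d^{2-g} \int_{\oM_{g,n}} \frac{\epsilon_* \Ch^{[d]}_{g,n}(d,d;-\mu)}{\prod_{i=1}^n (1 - \mu_i \psi_i)} \label{eq:main3} \\
&= d^{2-g} \int_{\oM_{g,n+g}} \frac{\epsilon_* \Ch^{[d]}_{g,n+g}(d,d;-\mu,0,\ldots,0)}{\prod_{i=1}^n (1 - \mu_i \psi_i)} \, \mathfrak c_{g,n}. \label{eq:main4}
\end{align}
\end{itemize}
\end{theorem}

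\begin{remark} \label{rem:constant}
In the arXiv version of~\cite{DL}, the numerator of $\mathfrak c_{g,n}$ is printed as $(2g-2+n)!$. This is a slip, since it makes~\eqref{eq:main4} equal to $2g-2+n$ times~\eqref{eq:main3}. For instance, the two formulas use the same space and the same Chiodo class in genus zero, so $\mathfrak c_{0,n}$ must be $1$ rather than $n-2$.
\end{remark}

\subsection{Reduction to a single integral}

Put $X = \oM_{g;-\mu}(\BZ)$, so that $a_i = d - \mu_i$, and put $N = L(p_1 + \cdots + p_n)$. By (L1), there is a map
\[
N^{\otimes d} \to \cO(\mu_1 p_1 + \cdots + \mu_n p_n)
\]
that is an isomorphism away from the nodes. In particular, $N$ has degree one on smooth fibres. All four formulas follow from the next statement, which we prove in the remainder of the section.

\begin{proposition} \label{prop:key}
We have $\displaystyle \hop = d^m \int_X c(-R\pi_* N)$.
\end{proposition}

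\begin{proof}[Proof of Theorem~\ref{thm:main}, given Proposition~\ref{prop:key}]
The quotient $N/L$ is the sum of the line bundles $N|_{p_i}$, and $c_1(N|_{p_i}) = -\frac{\mu_i}{d} \psi_i$. So~\eqref{eq:hodge} gives
\[
c(-R\pi_* N) = \frac{\sum_k (-1)^k \, \overline\lambda_k}{\prod_{i=1}^n (1 - \frac{\mu_i}{d} \psi_i)}.
\]
Multiplying each class of codimension $k$ by $d^k$ multiplies the integral by $d^{3g-3+n}$. As $m - (3g-3+n) = 2-g$, we obtain~\eqref{eq:main1}. Lemma~\ref{lem:dictionary} and the projection formula then give~\eqref{eq:main3} and~\eqref{eq:main2}.

For~\eqref{eq:main4}, add $\ell$ marked points with trivial monodromy and set
\[
I_\ell = \int_{\oM_{g;-\mu,0,\ldots,0}(\BZ)} \frac{\sum_k (-d)^k \, \overline\lambda_k}{\prod_{i=1}^n (1 - \mu_i \psi_i)} \, \psi_{n+1} \cdots \psi_{n+\ell}.
\]
The usual dilaton argument applies. Forgetting the last point contracts only rational tails and bridges of $D$, so $\overline\Lambda$ is a pullback. After multiplication by the last $\psi$-class, the other $\psi$-classes may also be replaced by pullbacks. The last $\psi$-class has degree $2g-2+n+\ell$ on the fibres of the map from $\ell+1$ to $\ell$ extra points, so $I_{\ell+1} = (2g-2+n+\ell) \, I_\ell$. Hence, $I_g = \frac{(3g-3+n)!}{(2g-3+n)!} \, I_0$, and Lemma~\ref{lem:dictionary} turns this into~\eqref{eq:main4}.
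\end{proof}

\subsection{The branch points of a section}

Let $\widehat Z$ be the stack that parametrises a point of $X$, with underlying stable curve $C$, together with a non-zero section $\sigma \in H^0(C,N)$. Since $N$ is torsion-free, $f = \sigma^d$ is a non-zero section of $\cO_C(\sum \mu_i p_i)$. We regard it as a meromorphic function on $C$. Call a point of $C$ \emph{ordinary} if it is neither a node nor a marked point. The function $f$ has two evident properties.

\begin{enumerate}[label=(F\arabic*)]
\item In a coordinate $z$ centred at $p_i$, we have
\begin{equation} \label{eq:local}
f = z^{-\mu_i} (\sigma_0 + \sigma_1 z + \sigma_2 z^2 + \cdots)^d.
\end{equation}
If $\sigma_0 \neq 0$, then $p_i$ is a pole. If $\sigma_0 = 0$ and $n \geq 2$, then $f(p_i) = 0$ because $\mu_i < d$. If $\sigma_0 = 0$ and $n = 1$, then $f$ has no pole and is constant. So either $n = 1$ and $f$ is constant, or every marked point is a zero or a pole of $f$.

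\item An isolated zero of $f$ at an ordinary point has order divisible by $d$, while $f$ has at most $d$ poles counted with multiplicity. So there is at most one such zero. If there is one, then it is the only zero on its component, $f$ has degree $d$ there, and $f$ is constant on every other component.
\end{enumerate}

We attach to $\sigma$ an effective divisor $B$ on $\C^*$. If $f$ is constant, put $B = m[f]$. Otherwise, let $C_v$ run over the components of the normalisation of $C$, and let $\delta_v$ be the degree of $\Klog$ on $C_v$. Each $\delta_v$ is positive by stability, and $\sum \delta_v = m-1$. Put $\nu_x = 1$ if $x \in C_v$ lies over a node, and $\nu_x = 0$ if not. We define $B = \sum B_v$, where
\[
B_v = \begin{cases}
\displaystyle \sum_{x \in C_v, \ f(x) \in \C^*} (\ord_x \dd f + \nu_x) \, [f(x)] & \text{if $f$ is non-constant on $C_v$,} \\[14pt]
\delta_v \, [t] & \text{if $f \equiv t \neq 0$ on $C_v$,} \\[2pt]
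0 & \text{if $f \equiv 0$ on $C_v$.}
\end{cases}
\]

\begin{lemma} \label{lem:branch}
We have $1 \leq \deg B \leq m$. If $B$ consists of $m$ distinct points, then $C$ is smooth and $f$ is a cover as in Definition~\ref{def:hurwitz}, branched over these points.
\end{lemma}

\begin{proof}
There is nothing to prove if $f$ is constant, since $m \geq 2$. So suppose that it is not. Take a component $C_v$ of genus $g_v$ on which $f \not\equiv 0$, and let $\zeta_v$ be the number of ordinary zeros of $f$ on it. We claim that
\[
\deg B_v = \delta_v + \zeta_v.
\]
This is the definition if $f$ is constant on $C_v$. Otherwise, $\dd f / f$ has a simple pole at each zero and pole of $f$, so it has $2g_v - 2 + |C_v \cap f^{-1}\{0,\infty\}|$ zeros. The terms $\nu_x$ add the points over nodes that are not in $f^{-1}\{0,\infty\}$. By (F1), the total is $2g_v-2$, plus the number of non-ordinary points of $C_v$, plus $\zeta_v$. This proves the claim. As $\sum \zeta_v \leq 1$ by (F2), the bounds on $\deg B$ follow.

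If $\deg B = m$, then $f$ vanishes identically on no component and has an ordinary zero $q$, say on $C_v$. By (F2), the divisor of $f$ on $C_v$ is $dq - \sum \mu_i p_i$, and $f$ is a non-zero constant on every other component. If $C$ were singular, then $C_v$ would contain a branch $x$ of a node, with $t = f(x) \in \C^*$. This branch contributes at least $[t]$ to $B$. The opposite branch contributes a further $[t]$, whether it lies on $C_v$ or on a component where $f \equiv t$. So if the points of $B$ are distinct, then $C$ is smooth and $f$ is simply branched over them and nowhere else in $\C^*$.
\end{proof}

\subsection{Power sums of the branch points}

For $k \geq 1$, let $P_k$ be the sum of the $k$th powers of the points of $B$, counted with multiplicity. Replacing $\sigma$ by $\lambda\sigma$ multiplies $P_k$ by $\lambda^{kd}$.

\begin{lemma} \label{lem:regular}
The function $P_k$ is regular on the reduced stack $\widehat Z_{\mathrm{red}}$.
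\end{lemma}

\begin{proof}
We may work \'etale locally on $X$. Choose a rational section $\eta$ of $\omega_\pi$ with divisor $\sum e_j x_j$, where the $x_j$ are sections of $\pi$ through ordinary points. (Write $\omega_\pi$ as a difference of relatively very ample bundles and take general sections of them.) Along $p_i$, choose the formal coordinate $z$ with $\eta = \dd z$, and a generator of $N$ whose $d$th power is $z^{-\mu_i}$. The coefficients $\sigma_0, \sigma_1, \ldots$ in~\eqref{eq:local} are then regular functions on $\widehat Z$. Using these coefficients, define
\[
F_i(w) = w^{-\mu_i} (1 + \sigma_1 w + \sigma_0 \sigma_2 w^2 + \sigma_0^2 \sigma_3 w^3 + \cdots)^d
\qquad \text{and} \qquad
Q_i = \sigma_0^{k(d-\mu_i)} \Res_{w=0} F_i^k \, \dd \log F_i'.
\]
The leading coefficient of $F_i'$ is the non-zero constant $-\mu_i$, and $d - \mu_i \geq 0$. Hence, $Q_i$ is a polynomial in $\sigma_0, \sigma_1, \ldots$. It is therefore enough to prove that, at every point of $\widehat Z$,
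\begin{equation} \label{eq:residue}
P_k = \sum_j e_j \, f(x_j)^k - \sum_{i=1}^n Q_i.
\end{equation}

Suppose first that $f$ is not constant. If $\sigma_0 \neq 0$ at $p_i$, then the substitution $z = \sigma_0 w$ gives $f = \sigma_0^{d-\mu_i} F_i(w)$. So $Q_i$ is the residue at $p_i$ of the form
\[
\theta = f^k \, \dd \log (\dd f / \eta).
\]
If $\sigma_0 = 0$ at $p_i$, then $n \geq 2$ by (F1), so $Q_i = 0$ and $f(p_i) = 0$. We now check~\eqref{eq:residue} one component at a time.
\begin{itemize}
\item Let $f$ be non-constant on $C_v$. At a point $x$ where $f$ is finite, the residue of $\theta$ is $(\ord_x \dd f - \ord_x \eta) f(x)^k$. The divisor of $\eta$ on $C_v$ is $\sum_{x_j \in C_v} e_j x_j - \sum_x \nu_x \, x$. So the residue theorem reads
\[
\sum_{x \in C_v, \ f(x) \in \C^*} (\ord_x \dd f + \nu_x) f(x)^k = \sum_{x_j \in C_v} e_j \, f(x_j)^k - \sum_{p_i \in C_v} Q_i.
\]
\item Let $f \equiv t \neq 0$ on $C_v$. There is no marked point on $C_v$ by (F1), so $\sum_{x_j \in C_v} e_j = \delta_v$. The component contributes $\delta_v t^k$ to both sides.
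\item Let $f \equiv 0$ on $C_v$. The component contributes nothing to either side.
\end{itemize}

Finally, suppose that $f$ is constant. Then $n = 1$, $\sigma_0 = 0$, $f = \sigma_1^d \neq 0$ and $F_1 = (w^{-1} + \sigma_1)^d$. Apart from $w = 0$, the form $F_1^k \, \dd \log F_1'$ has a pole only at $w = \infty$, where $F_1$ takes the value $f$ and $F_1'$ has a double zero. Hence, $Q_1 = -2f^k$, and the right side of~\eqref{eq:residue} is $(2g-2) f^k + 2f^k = m f^k$, as required.
\end{proof}

\subsection{Counting the zeros}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
\emph{The integral as a degree.} We start with the standard two-term resolution of $R\pi_* N$, as in~\cite{Beh}. For large $b$, the vector bundle $E = \pi^*\pi_*(N \otimes \Klog^{\otimes b}) \otimes \Klog^{\otimes -b}$ surjects onto $N$. The kernel $K$ is flat over $X$, and neither $E$ nor $K$ has a non-zero section on any fibre. So $V = R^1\pi_* K$ and $W = R^1\pi_* E$ are vector bundles, and
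\[
0 \to \pi_* N \to V \to W \to R^1\pi_* N \to 0
\]
is exact, as is the corresponding sequence after any base change. By Riemann--Roch, $\rk V - \rk W = 2-g$.

On the bundle $\PP(V)$ of lines in $V$, the composite $\cO(-1) \to V \to W$ is a section $u$ of $W(1)$. Its zero locus is the proper stack $Z = [\widehat Z / \C^*]$. The class $\alpha = u^![\PP(V)]$ on $Z$ has dimension $(3g-3+n) + (2-g) - 1 = m-1$. Put $\xi = c_1(\cO(1))$. The pushforward of $\sum_j \xi^j$ to $X$ is $1/c(V)$, so
\begin{equation} \label{eq:degree}
\int_\alpha \xi^{m-1} = \int_{\PP(V)} \sum_i c_i(W) \, \xi^{\rk W - i + m-1} = \int_X \frac{c(W)}{c(V)} = \int_X c(-R\pi_* N).
\end{equation}

\emph{The zeros of the power sums.} By Lemma~\ref{lem:regular}, $P = (P_1, \ldots, P_{m-1})$ is a section of $\bigoplus_{k=1}^{m-1} \cO(kd)$ on $Z_{\mathrm{red}}$. Let $Y$ be its zero locus. Since $\deg B \leq m$, we may pad $B$ with copies of $0$ to obtain $m$ complex numbers. At a point of $Y$, Newton's identities show that these numbers are the roots of $t^m - P_m/m$. They are not all $0$, since $\deg B \geq 1$. Therefore, $P_m \neq 0$, and $Y$ lies in the open substack $U \subseteq Z$ on which $B$ consists of $m$ distinct points.

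Let $\widehat U \subseteq \widehat Z$ be the preimage of $U$. In any family of points of $\widehat U$, the curves are smooth by Lemma~\ref{lem:branch}, and $\sigma$ vanishes along a section $q$ because $N$ has degree one. There is then a unique isomorphism $(N, \sigma) \cong (\cO(q), 1)$, and the isomorphism $N^{\otimes d} \cong \cO(\sum \mu_i p_i)$ is the same datum as the function $f$. By (L2), it follows that $\widehat U$ is the Hurwitz stack $\mathcal H$ of Section~\ref{subsec:tools}, on which $P_1, \ldots, P_m$ are \'etale coordinates. So $U$ is smooth of dimension $m-1$, which gives $\alpha|_U = [U]$, and $P$ vanishes transversally on $U$. We conclude that $P^! \alpha = [Y]$, so that
\begin{equation} \label{eq:bezout}
\deg [Y] = \int_\alpha \prod_{k=1}^{m-1} (kd \, \xi) = (m-1)! \, d^{m-1} \int_\alpha \xi^{m-1}.
\end{equation}

\emph{The count.} The function $P_m$ has weight $md$, so we may rescale $\sigma$ to arrange that $P_m = m$, uniquely up to an $(md)$th root of unity. Thus, $Y$ is the quotient by $\Z_{md}$ of the locus in $\mathcal H$ where the branch points are the $m$th roots of unity. This locus has weighted cardinality $m! \, \hop$ by Definition~\ref{def:hurwitz}, so
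\[
\deg [Y] = \frac{m! \, \hop}{md}.
\]
Comparing with~\eqref{eq:degree} and~\eqref{eq:bezout} completes the proof.
\end{proof}

\section{Comparing proofs past and present} \label{sec:comparison}

The proof of Theorem~\ref{thm:main} in~\cite{DL} is brief because it quotes the ELSV formula for orbifold Hurwitz numbers, along with a dilaton equation of Do, Leigh and Norbury~\cite{DLN}. We know of two routes to the orbifold formula.
\begin{itemize}
\item Johnson, Pandharipande and Tseng~\cite{JPT} use relative stable maps to an orbifold projective line, extending the arguments of Fantechi and Pandharipande~\cite{FP} and of Graber and Vakil~\cite{GV}. This requires the virtual class of that moduli space, the branch morphism, the relative virtual localisation formula, and a computation of the virtual normal bundle.
\item Dunin-Barkowski, Lewa\'nski, Popolitov and Shadrin~\cite{DLPS} prove quasi-polynomiality in the infinite wedge formalism and deduce topological recursion. They then apply the correspondence with Chiodo classes from~\cite{LPSZ}, which relies on Givental's formalism.
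\end{itemize}
More recently, Nesterov and Schimpf derived the original ELSV formula from a wall-crossing between stable maps and admissible covers~\cite{NS}. None of this machinery is needed above. The curves stay stable, the target never degenerates, and the only virtual class is the localised top Chern class of a vector bundle.

Our argument is much nearer to that of Ekedahl, Lando, Shapiro and Vainshtein~\cite{ELSV}; see also Dudin's account of their compactification~\cite{Dud}. From them we take the idea of computing a top Segre class through the Lyashko--Looijenga map, which sends a function to its branch points. The substitution $z = \sigma_0 w$ is also modelled on their twisted Laurent coefficients. The multiplicities in $B$ at nodes and contracted components are the usual ones, found in~\cite{ELSV,FP}.

Two things make the present setting easier than that of~\cite{ELSV}. First, passing from $f$ to $\sigma$ linearises the ramification condition over $0$, so an ordinary projective bundle replaces their weighted cone of principal parts. Second, they identify as their main difficulty the extra components of the cone that lie over singular curves. Here, \eqref{eq:residue} defines the power sums on all components at once, and Lemma~\ref{lem:branch} shows that they have no common zero over a singular curve. So the extra components never have to be described. We have not found this use of the sections of $N$, or formula~\eqref{eq:residue}, in the literature.

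The method depends on the inequalities $\mu_i \leq d$, which keep the branch points finite when $\sigma$ acquires a zero at $p_i$. They are automatic for one-part numbers, but the argument as it stands does not give the orbifold ELSV formula for arbitrary parts.

\section{Verification in low genus} \label{sec:verification}

The following calculations are not part of the proof. They illustrate it and check the normalisations against the values in~\cite{GJV}.

\subsubsection*{Genus 0}

Take $\mu = (1,1,1)$, so that $d = 3$ and $m = 2$, and place the marked points at the cube roots of unity. Then $X = \mathcal B\Z_3$ and
\[
f = \frac{(ax - b)^3}{x^3 - 1}, \qquad \text{with } [a:b] \in \C\PP^1.
\]
For general $[a:b]$, the two non-zero branch points are $(a^{3/2} \pm b^{3/2})^2$. Their sum $P_1 = 2(a^3 + b^3)$ is a polynomial, as Lemma~\ref{lem:regular} predicts. It has three simple zeros, each with automorphism group $\Z_3$. So $\deg [Y] = 1$ and $\hop = 3$, in agreement with the genus zero value $d^{n-2}$.

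\subsubsection*{Genus 1}

Take $n = 1$, so that $\mu = (d)$. The map $X \to \oM_{1,1}$ has degree $d$. The component of trivial covers has degree $1/d$, and $\overline\Lambda$ restricts on it to the usual Hodge bundle. On the other components, $\overline\Lambda$ has rank zero. Since $\psi_1$ and $\lambda_1$ both have degree $\frac{1}{24}$ on $\oM_{1,1}$, the right side of~\eqref{eq:main1} is
\[
d \int_X (d \, \psi_1 - d \, \overline\lambda_1) = d \left( \frac{d^2}{24} - \frac{1}{24} \right) = \frac{d(d^2-1)}{24},
\]
which is the known value of $h^{\textnormal{one-part}}_{1;d}$.

\begin{thebibliography}{99}

\bibitem{ACV} D.~Abramovich, A.~Corti and A.~Vistoli. Twisted bundles and admissible covers. \emph{Comm. Algebra} 31 (2003), 3547--3618.

\bibitem{Beh} K.~Behrend. Gromov--Witten invariants in algebraic geometry. \emph{Invent. Math.} 127 (1997), 601--617.

\bibitem{Chi1} A.~Chiodo. Stable twisted curves and their $r$-spin structures. \emph{Ann. Inst. Fourier} 58 (2008), 1635--1689.

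\bibitem{Chi2} A.~Chiodo. Towards an enumerative geometry of the moduli space of twisted curves and $r$th roots. \emph{Compos. Math.} 144 (2008), 1461--1496.

\bibitem{DLN} N.~Do, O.~Leigh and P.~Norbury. Orbifold Hurwitz numbers and Eynard--Orantin invariants. \emph{Math. Res. Lett.} 23 (2016), 1281--1327.

\bibitem{DL} N.~Do and D.~Lewa\'nski. On the Goulden--Jackson--Vakil conjecture for double Hurwitz numbers. arXiv:2003.08043.

\bibitem{Dud} B.~Dudin. Comments on the ELSV compactification of Hurwitz stacks. arXiv:1206.1781.

\bibitem{DLPS} P.~Dunin-Barkowski, D.~Lewa\'nski, A.~Popolitov and S.~Shadrin. Polynomiality of orbifold Hurwitz numbers, spectral curve, and a new proof of the Johnson--Pandharipande--Tseng formula. \emph{J. Lond. Math. Soc.} 92 (2015), 547--565.

\bibitem{ELSV} T.~Ekedahl, S.~Lando, M.~Shapiro and A.~Vainshtein. Hurwitz numbers and intersections on moduli spaces of curves. \emph{Invent. Math.} 146 (2001), 297--327.

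\bibitem{FP} B.~Fantechi and R.~Pandharipande. Stable maps and branch divisors. \emph{Compos. Math.} 130 (2002), 345--364.

\bibitem{Ful1} W.~Fulton. Hurwitz schemes and irreducibility of moduli of algebraic curves. \emph{Ann. of Math.} 90 (1969), 542--575.

\bibitem{Ful2} W.~Fulton. \emph{Intersection theory}. Second edition, Springer, 1998.

\bibitem{GJV} I.~P.~Goulden, D.~M.~Jackson and R.~Vakil. Towards the geometry of double Hurwitz numbers. \emph{Adv. Math.} 198 (2005), 43--92.

\bibitem{GV} T.~Graber and R.~Vakil. Hodge integrals and Hurwitz numbers via virtual localization. \emph{Compos. Math.} 135 (2003), 25--36.

\bibitem{Hur} A.~Hurwitz. \"Uber Riemann'sche Fl\"achen mit gegebenen Verzweigungspunkten. \emph{Math. Ann.} 39 (1891), 1--60.

\bibitem{JPT} P.~Johnson, R.~Pandharipande and H.-H.~Tseng. Abelian Hurwitz--Hodge integrals. \emph{Michigan Math. J.} 60 (2011), 171--198.

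\bibitem{LPSZ} D.~Lewa\'nski, A.~Popolitov, S.~Shadrin and D.~Zvonkine. Chiodo formulas for the $r$-th roots and topological recursion. \emph{Lett. Math. Phys.} 107 (2017), 901--919.

\bibitem{NS} D.~Nesterov and M.~Schimpf, with an appendix by J.~Schmitt. Admissible covers and stable maps. arXiv:2505.03487.

\bibitem{RW} M.~Romagny and S.~Wewers. Hurwitz spaces. In \emph{Groupes de Galois arithm\'etiques et diff\'erentiels}, S\'emin. Congr. 13, Soc. Math. France, 2006, 313--341.

\bibitem{Vis} A.~Vistoli. Intersection theory on algebraic stacks and on their moduli spaces. \emph{Invent. Math.} 97 (1989), 613--670.

\end{thebibliography}

\end{document}
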